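\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\diag}{diag}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Hd}[1]{H_{\disc}^{#1}}
\newcommand{\Hc}[1]{H_{\cont}^{#1}}
\newcommand{\hd}[1]{H^{\disc}_{#1}}
\newcommand{\hc}[1]{H^{\cont}_{#1}}

\title[Discontinuous Cohomology Classes of a Pro-$p$ Group]
{Discontinuous Cohomology Classes of a Pro-$p$ Group: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Fern\'andez-Alcober, Kazachkov,
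Remeslennikov and Symonds on the discrete and continuous cohomology of a pro-$p$ group.
The first is obtained by comparing cardinalities, and the second by applying the
pigeonhole principle in a group of $3\times 3$ matrices.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $P$ be a pro-$p$ group. The complex of all cochains $P^n\to\F_p$ computes the
discrete cohomology groups $\Hd{n}(P)$, and the subcomplex of continuous cochains
computes the continuous cohomology groups $\Hc{n}(P)$. Homology also has a discrete and
a continuous version, and the two theories are linked by natural {\em comparison maps\/}
\[
\varphi^n:\Hc{n}(P)\to\Hd{n}(P)
\qquad\text{and}\qquad
\varphi_n:\hd{n}(P)\to\hc{n}(P).
\]
Throughout, coefficients lie in the trivial module $\F_p$, and generators and
presentations of pro-$p$ groups are meant in the topological sense.

Mislin asked when $\varphi^n$ is bijective (see \cite{fkrs}). If $P$ is finitely
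generated, a theorem of Serre shows that $\varphi^1$ is. In degree $2$,
Fern\'andez-Alcober, Kazachkov, Remeslennikov and Symonds \cite{fkrs} obtained two main
results, and the aim of this note is to simplify the proofs of both. Here is the first.

\begin{thmA}
The following hold for every finitely generated pro-$p$ group $P$.
\begin{enumerate}
\item
If $P$ has no finite presentation, then $\varphi^2$ fails to be surjective.
\item
If $P$ has a finite presentation, then $\varphi^2$ is an isomorphism if and only if
$\varphi_2$ is.
\end{enumerate}
\end{thmA}

The original proof studies the comparison maps in degrees $0$ and $1$ for all finite
modules, reaches degree $2$ by dimension shifting, and then compares abstract duality
with Pontryagin duality. A shorter argument for the first assertion is given by Nikolov
\cite{nikolov}; see also Klopsch \cite[Section 4]{klopsch}. There one takes a free
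pro-$p$ presentation $P=F/N$, chooses a non-closed hyperplane in $N/[N,F]N^p$, obtains a
central extension which by Serre's theorem is not residually finite, and translates back
from extensions to cohomology classes.

The proof in Section \ref{secA} uses neither dimension shifting nor group extensions.
Its point is that $\Hd{2}(P)$ is the dual of a vector space, so it is never countably
infinite, whereas $\Hc{2}(P)$ is countably infinite when $P$ has no finite presentation.
The same duality yields the second assertion at once. The idea of using duality and the
injectivity of $\varphi^2$ both come from \cite{fkrs}. Here the former is reduced to
linear algebra and the latter is checked directly on cochains.

The second result asks for examples, and it takes up two sections of \cite{fkrs}.

\begin{thmB}
Let $q>1$ be a power of a prime $p$. One can construct explicitly an abstract group $G$
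and a normal subgroup $Z$ of order $q$ with the following properties.
\begin{enumerate}
\item
For a suitable topology, $P=G/Z$ is a finitely generated pro-$p$ group.
\item
No topology makes $G$ a pro-$p$ group.
\end{enumerate}
\end{thmB}

The word ``explicitly'' has the same meaning as in \cite{fkrs}: the group is completely
specified once a non-principal ultrafilter on $\N$ is fixed. The groups of \cite{fkrs}
are assembled from central products, wreath products, inverse limits and an ultrapower,
and at each stage they are shown to be monolithic. We use instead the single group
\begin{equation}
\label{gamma}
\Gamma=\left\{
\begin{pmatrix} 1&a&c\\ 0&u&b\\ 0&0&1\end{pmatrix}
\;\middle|\;
a,b,c\in(\Z/q\Z)[[t]],\ \ u\in\overline{\langle 1+t\rangle}
\right\},
\end{equation}
and we obtain $G$ by retaining from the entry $c$ only the limit of its coefficients
along the ultrafilter. In Section \ref{nil} we show that the subgroup of $G$ given by
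$u=1$ is not residually finite. This property passes to every larger group, so all that
remains for Section \ref{fg} is to see that $\Gamma$ is a finitely generated pro-$p$
group.

The ingredients have the following sources. The group $\Gamma$ is a pro-$p$ analogue of
P.~Hall's finitely generated centre-by-metabelian groups, and the device of destroying
residual finiteness by factoring out part of a large centre is also his
\cite{hall54,hall59,hall61}. The use of an ultrafilter on the centre is taken from
\cite{fkrs}, and the passage to a quotient by a non-closed central subgroup also occurs
in the argument of \cite{nikolov}. For $q=p$, our $P$ is isomorphic to the double
lamplighter pro-$p$ group. Ivanov and Mikhailov \cite{im} studied its second homology by
means of the multiplication of power series, and deduced that $\hd{2}(F)$ is uncountable
for a non-abelian free pro-$p$ group $F$ of finite rank. In particular, $\varphi^2$ need
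not be surjective for finitely presented groups either. We do not use their results.

\section{Preliminaries and proof of Theorem A}
\label{secA}

In this section $P$ is a finitely generated pro-$p$ group. We rely on three textbook
facts.
\begin{enumerate}
\item[(F1)]
Every subgroup of finite index in $P$ is open (Serre; see \cite[Theorem 1.17]{ddms}).
\item[(F2)]
$P$ is finitely presented if and only if $\Hc{2}(P)$ is finite
\cite[Section I.4.3]{serre}.
\item[(F3)]
$\Hc{2}(P)=\varinjlim H^2(P/U)$ and $\hc{2}(P)=\varprojlim H_2(P/U)$, where $U$ ranges
over the open normal subgroups of $P$ \cite[Corollaries 6.5.6 and 6.5.8]{rz}.
\end{enumerate}
The comparison maps are natural, and they are the identity for finite groups. Hence, in
terms of (F3), they are the maps induced by the projections $P\to P/U$.

\begin{lem}
\label{inj}
The map $\varphi^2$ is injective.
\end{lem}

\begin{proof}
Let $f:P\to\F_p$ be a function whose coboundary $c(x,y)=f(x)+f(y)-f(xy)$ is continuous.
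It is enough to show that $f$ is continuous, and after subtracting a constant we may
assume that $f(1)=0$. By compactness, $c$ factors through $P/U\times P/U$ for some open
normal subgroup $U$. For $x\in P$ and $u\in U$ we then have $c(x,u)=c(x,1)=0$, that is,
\[
f(xu)=f(x)+f(u).
\]
So $f$ restricts to a homomorphism on $U$, with kernel $K$ say, and $f$ is constant on
every coset $xK$. Since $K$ has finite index in $P$, it is open by (F1).
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $V=\Hc{2}(P)$ and $W=\hd{2}(P)$, and let $*$ denote the full dual of an
$\F_p$-vector space. The cochain complex of an abstract group $Q$ is the dual of its bar
complex over $\F_p$, so $H^2(Q)=H_2(Q)^*$, naturally in $Q$. Applying this to $P$ and to
the finite groups $P/U$, we get from (F3) that
\[
\Hd{2}(P)=W^*
\qquad\text{and}\qquad
\hc{2}(P)=\varprojlim H^2(P/U)^*=V^*.
\]

Suppose that $P$ is not finitely presented. Then $V$ is infinite by (F2). It is
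countable by (F3), because $P$ has only countably many open normal subgroups. On the
other hand, if $I$ is a basis of $W$ then $W^*\cong\F_p^{\,I}$, which is either finite
or uncountable. Thus $\varphi^2:V\to W^*$ is not bijective, and by Lemma \ref{inj} it is
not surjective.

Now suppose that $P$ is finitely presented, so that $V$ is finite and $V=V^{**}$. Let
$v\in V$ be inflated from $v_U\in H^2(P/U)$, and let $w\in W$. Then $\varphi^2(v)(w)$
and $\varphi_2(w)(v)$ are both equal to the value of $v_U$ on the image of $w$ in
$H_2(P/U)$. Hence $\varphi^2:V\to W^*$ is the transpose of $\varphi_2:W\to V^*$, and a
linear map is bijective if and only if its transpose is.
\end{proof}

\section{Proof of Theorem B: a nilpotent example}
\label{nil}

Let $R=\Z/q\Z$, and let $A=R[[t]]$ with the $t$-adic topology. Fix a non-principal
ultrafilter $\UU$ on $\N=\{0,1,2,\ldots\}$. Exactly one part of any finite partition of
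$\N$ belongs to $\UU$, so we may define $\lambda:A\to R$ by
\[
\lambda\Big(\sum_{n\ge 0}a_nt^n\Big)=r
\quad\Longleftrightarrow\quad
\{n\in\N\mid a_n=r\}\in\UU.
\]
This map is $R$-linear, since $\UU$ is closed under finite intersections and supersets.
It vanishes on polynomials, since $\UU$ contains the cofinite sets. It is onto, since
$\lambda(1+t+t^2+\cdots)=1$.

In the group $\UT_3(A)$ of upper unitriangular matrices, write
\[
x(a)=1+ae_{12},\qquad y(b)=1+be_{23},\qquad z(c)=1+ce_{13},
\]
where the $e_{ij}$ are the matrix units. Then $x$, $y$ and $z$ are embeddings of the
additive group of $A$, the subgroup $z(A)$ is central, and
\begin{equation}
\label{comm}
[x(a),y(b)]=z(ab),
\end{equation}
with the convention $[g,g']=g^{-1}g'^{-1}gg'$. Put
\[
D=z(\ker\lambda),\qquad H=\UT_3(A)/D,\qquad Z=z(A)/D.
\]
Thus $Z\cong R$ is cyclic of order $q$.

\begin{thm}
\label{notrf}
Every homomorphism from $H$ to a finite group is trivial on $Z$. In particular, $H$ is
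not residually finite.
\end{thm}

\begin{proof}
Let $N$ be a normal subgroup of finite index in $\UT_3(A)$ which contains $D$. Two of
the elements $x(t^n)$ lie in the same coset of $N$, so $x(t^i-t^j)\in N$ for some $i<j$.
By \eqref{comm}, $z((t^i-t^j)b)\in N$ for all $b\in A$. As $1-t^{j-i}$ is a unit of $A$,
this says that $z(t^iA)\le N$. We also have $z(R[t])\le D\le N$. Since $A=R[t]+t^iA$, it
follows that $z(A)\le N$.
\end{proof}

\section{Proof of Theorem B: making $P$ finitely generated}
\label{fg}

Let $T$ be the closed subgroup of the multiplicative group $1+tA$ generated by $1+t$.
The group $\Gamma$ of \eqref{gamma} consists of the upper triangular matrices over $A$
with diagonal $(1,u,1)$, where $u\in T$. It contains $\UT_3(A)$. Moreover $z(A)$ is a
closed central subgroup of $\Gamma$, since $ge_{13}=e_{13}=e_{13}g$ for all
$g\in\Gamma$.

\begin{lem}
\label{gen}
$\Gamma$ is a pro-$p$ group generated by three elements.
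\end{lem}

\begin{proof}
The group $\Gamma$ is closed in $\GL_3(A)=\varprojlim\GL_3(A/t^nA)$. Modulo $t^n$, the
groups $A$ and $1+tA$ have orders $q^n$ and $q^{n-1}$, so the image of $\Gamma$ is a
finite $p$-group. Hence $\Gamma$ is a pro-$p$ group.

Write $h(u)=\diag(1,u,1)$, and let $\Delta$ be the closed subgroup generated by $x(1)$,
$y(1)$ and $h(1+t)$. Then $h(T)\le\Delta$, and the relations
\[
h(u)^{-1}x(1)h(u)=x(u),\qquad h(u)y(1)h(u)^{-1}=y(u)
\]
show that $\Delta$ contains $x((1+t)^n)$ and $y((1+t)^n)$ for all $n\ge 0$. These powers
of $1+t$ generate the additive group $R[t]$, which is dense in $A$. So $\Delta$ contains
$x(A)$ and $y(A)$, and by \eqref{comm} also $z(A)$. The matrix displayed in
\eqref{gamma} equals $y(b)h(u)x(a)z(c)$, and therefore $\Delta=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $G=\Gamma/D$. Then $Z$ is a central subgroup of $G$ of order $q$, and
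$P=G/Z\cong\Gamma/z(A)$ is a finitely generated pro-$p$ group by Lemma \ref{gen}. Every
subgroup of a profinite group is residually finite, whereas the subgroup $H$ of $G$ is
not, by Theorem \ref{notrf}. So no topology makes $G$ a pro-$p$ group, or even a
profinite group.
\end{proof}

We close with two complements, which are not needed for the theorems.

\begin{remark}
Represent the elements of $P$ by the matrices \eqref{gamma} with $c=0$, written as
triples $(a,u,b)$. The product of two such matrices has corner entry $ab'$, so the
extension $G$ is given by the cocycle
\[
\big((a,u,b),(a',u',b')\big)\longmapsto\lambda(ab').
\]
For $q=p$, its class lies outside the image of $\varphi^2$, because the extension
defined by a continuous cocycle is a pro-$p$ group.
\end{remark}

\begin{remark}
Like the groups of \cite{fkrs}, $G$ has centre $Z$ and is monolithic, that is, its
non-trivial normal subgroups have non-trivial intersection. To see this, note first that
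$\lambda(aA)\ne 0$ whenever $0\ne a\in A$. Indeed, some multiple $p^ka$ has the form
$(q/p)t^iv$ with $v$ a unit, and $\lambda(t^iA)=R$. Now let $g\in\Gamma\setminus z(A)$
have entries as in \eqref{gamma}. If $u=1$, then $(a,b)\ne(0,0)$, and so one of the
commutators $[g,y(b')]=z(ab')$ and $[x(a'),g]=z(a'b)$ lies in $z(A)\setminus D$ for
suitable $a',b'\in A$. If $u\ne 1$, the previous case applies to
$[x(1),g]=x(u-1)z(b)$. In both cases $gD$ is not central in $G$, and its normal closure
meets $Z$ non-trivially. Hence $Z$ is the centre, and every non-trivial normal subgroup
of $G$ contains the subgroup of order $p$ of $Z$.
\end{remark}

\end{document}
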